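\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\mathbb{E}}
\newcommand\F{\mathcal{F}}
\newcommand\cs{\mathcal{S}}
\newcommand\disc{\mathrm{disc}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{The discrepancy of random low degree set systems\\ at every aspect ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study set systems with $n$ elements and $m$ sets in which every element joins $t\le m/2$ sets chosen at random. Bansal and Meka bounded their discrepancy by $O(\sqrt t)$ when $t=\Omega((\log\log m)^2)$, and the recent proof of the Beck-Fiala conjecture gives this bound for all $t$.

We determine the discrepancy up to an absolute constant for all $n$, $m$ and $t\le m/2$. For $n\ge m$ it is $\Theta(1+\sqrt{tn/m}\,2^{-n/m})$, and for large $n/m$ we also find the leading constant. In particular, $O(m\log 2t)$ elements suffice for constant discrepancy, where the best previous bound for general $t$ was $O(m^3\log^2m)$. The main proof has two steps. We expose the sets one at a time, maintaining a well spread distribution on colorings and skipping the rare sets that would destroy it. We then repair the skipped sets at an additive constant cost.
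\end{abstract}

\section{Introduction}
Let $\cs=\{S_1,\ldots,S_m\}$ be a family of subsets of $[n]$, with $m\times n$ incidence matrix $A$. A coloring is a vector $x\in\{-1,1\}^n$, and the discrepancy of $S_i$ under $x$ is $|(Ax)_i|$. The discrepancy of the family is
\[\disc(A)=\min_{x\in\{-1,1\}^n}\|Ax\|_\infty.\]

Suppose that no element belongs to more than $t$ sets. Beck and Fiala \cite{BF81} proved that $\disc(A)\le 2t-1$ and conjectured the bound $O(\sqrt t)$. Banaszczyk \cite{Ban98} obtained $O(\sqrt{t\log n})$, and Bansal and Jiang \cite{BJ25} proved the conjecture for $t\ge\log^2n$. In September 2026, Guo, Fang and Lu \cite{GFLa} proved it in full, with the bound $3\sqrt{2\pi t}$. They also gave a polynomial time algorithm achieving $O(\sqrt t)$ \cite{GFLb}.

\paragraph{Random set system model.}
In the model of Ezra and Lovett \cite{EL15}, the columns of $A$ are independent, and each is uniform among the $0/1$ vectors with exactly $t$ ones. Throughout, $A$ has this distribution and $1\le t\le m/2$. We write
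\[r=n/m,\qquad d=tn/m,\qquad L=1+\max\{0,\log(m/n)\},\]
so $r$ is the aspect ratio and $d$ is the average size of a set. Logarithms are natural unless a base is shown.

Bansal and Meka \cite{BM20} showed that $\E\,\disc(A)=O(\sqrt t)$ for all $n$ and $m$, provided $t=\Omega((\log\log m)^2)$. This is now a special case of \cite{GFLa}. However, $\sqrt t$ need not be the right answer when $n$ is far from $m$. Franks and Saks \cite{FS20} proved that $\disc(A)\le2$ with high probability for $n=\Omega(m^3\log^2m)$. MacRury, Masa\v{r}\'ik, Pai and P\'erez-Gim\'enez \cite{MMPP} proved the lower bound $\Omega(\sqrt d\,2^{-r})$ for $n=\Omega(m)$ and $t\to\infty$, and left open whether it is attained. For $m\ll n\ll m^3$ and general $t$, we know of no earlier upper bound better than $O(\sqrt t)$. For $n\ll m$, the upper and lower bounds of \cite{MMPP} match in part of the range, for example when $t\ge(m/n)^{1+\Omega(1)}$.

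\subsection{Our results and overview}
We close these gaps. Define
\[\Psi=\sqrt{dL}+\frac{L}{\log(e+L/d)},\qquad
\Phi=\begin{cases}1+\sqrt d\,2^{-n/m}&\text{if }n>m,\\ \min\{n,\Psi\}&\text{if }n\le m.\end{cases}\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $n$, $m$ and $1\le t\le m/2$, with probability at least $1-C/m$,
\[c\,\Phi\le\disc(A)\le C\,\Phi.\]
Moreover, $\E\,\disc(A)=\Theta(\Phi)$.
\end{theorem}

One checks that $\Phi=O(\sqrt t)$ always, and that $\Phi=o(\sqrt t)$ if $t\to\infty$ and $n/m$ tends to $0$ or $\infty$. For $n\ge m$, the theorem says that the expected discrepancy is bounded exactly when
\[n\ge\tfrac m2\log_2(t\log 2t)-O(m).\]
For wide matrices we obtain the leading constant as well. Let
\[\kappa=\sqrt{\tfrac\pi2\,d\,(1-t/m)}\;2^{-n/m}.\]

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there is $r_0$ such that for all $n\ge r_0m$ and $1\le t\le m/2$, with probability $1-O_\eps(1/m)$,
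\[(1-\eps)\kappa-\tfrac12\le\disc(A)\le(1+\eps)\kappa+30.\]
\end{theorem}

The main work is the upper bound in Theorem \ref{thm:sharp}, which has two steps.

\paragraph{Exposing the rows.}
The rows of $A$ are dependent, and for small $t$ many of them are atypical. Both facts make a direct second moment computation difficult. Instead we reveal one row at a time, and keep a probability distribution on the colorings that balance the rows seen so far. We show that if two samples from this distribution are nearly orthogonal, then the next row retains at least half of its expected share of the mass, except with probability $d^{-30}$. When it does not, we skip the row. This gives the following.

\begin{theorem}\label{thm:most}
For every $\eps\in(0,1/2]$ there is $r_0$ such that for $n\ge r_0m$, with probability $1-O(1/m)$, some coloring gives discrepancy at most $(1+\eps)^2\kappa+8$ to all but at most $2m/d^5$ rows.
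\end{theorem}

\paragraph{Repairing the exceptions.}
A small set of rows spans a nearly tree-like part of the system. It can therefore be recolored with little effect on the other rows, however unbalanced it was.

\begin{theorem}\label{thm:repair}
Let $n\ge m$ and let $d$ exceed a sufficiently large constant. With probability $1-O(1/m)$ the following holds for all $b\ge0$. If some coloring gives discrepancy at most $b$ to all but at most $m/(2d^4)$ rows, then $\disc(A)\le b+22$.
\end{theorem}

Theorems \ref{thm:most} and \ref{thm:repair} give the upper bound in Theorem \ref{thm:sharp}, after rescaling $\eps$.

\paragraph{Few columns.}
For bounded $n/m$ we use partial coloring, following the plan of \cite{BM20}, with thresholds adapted to the number of uncolored elements.

\begin{theorem}\label{thm:few}
Fix $r_0\ge1$. If $n\le r_0m$, then $\disc(A)=O(\Psi)$ with probability $1-O(1/m)$. The implied constants depend only on $r_0$.
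\end{theorem}

The matching lower bounds are first moment arguments and appear in Section \ref{sec:lower}. None of our proofs uses \cite{GFLa}.

\paragraph{Limitations.}
The proof of Theorem \ref{thm:most} gives no efficient algorithm. We have not optimized the additive constant $30$, and in its own range the bound of \cite{FS20} has the better constant $2$.

\subsection{Preliminaries}
The letters $c,C$ denote positive constants that may change from line to line. We write $\|Y\|_q=(\E|Y|^q)^{1/q}$ for a random variable $Y$, and $\gamma_\sigma$ for the density of $N(0,\sigma^2)$.

\paragraph{Tail bounds.}
If $B$ is a sum of independent hypergeometric variables with $\E B=\lambda$, then $\E e^{sB}\le\exp(\lambda(e^s-1))$ for all real $s$ \cite{Hoe63}. Hence
\begin{equation}\label{eq:chernoff}
\Pr[B\ge s]\le(e\lambda/s)^s\quad(s\ge\lambda),\qquad\Pr[B\ge2\lambda]\le e^{-\lambda/3}.
\end{equation}
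By Bernstein's inequality, a sum of independent centered variables bounded by $1$, of total variance at most $\sigma^2$ with $\sigma\ge1$, has $q$-norm $O_q(\sigma)$.

We also use the moment form of the Efron-Stein inequality \cite{BBLM}. Let $F$ be a function of independent variables $a_1,\ldots,a_n$, let $F_j$ be its value when $a_j$ is resampled, and put $V=\sum_j\E[|F-F_j|^2\mid a]$. Then for $q\ge1$,
\begin{equation}\label{eq:ES}
\|F-\E F\|_{2q}\le C\sqrt{q\,\|V\|_q}.
\end{equation}
For complex $F$, apply this to the real and imaginary parts.

\paragraph{Local limit theorem.}
Let $X$ be a signed sum of independent Bernoulli variables, with variance $\sigma^2>0$. For all real $\theta$ and integer $v$,
\begin{equation}\label{eq:llt}
|\E e^{i\theta X}|\le e^{-2\sigma^2\sin^2(\theta/2)},\qquad
\bigl|\Pr[X=v]-\gamma_\sigma(v-\E X)\bigr|\le C/\sigma^2.
\end{equation}
The first bound is checked factor by factor. The second is classical. It follows from the first by Fourier inversion, using $\log\E e^{i\theta(X-\E X)}=-\sigma^2\theta^2/2+O(\sigma^2|\theta|^3)$ for $|\theta|\le1$. In particular $\Pr[X=v]\le C/\sigma$.

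\paragraph{Rounding.}
We need two standard lemmas. Call a coordinate of $y\in[-1,1]^n$ alive if it is not $\pm1$.

\begin{lemma}[Beck and Fiala \cite{BF81}]\label{lem:bf}
Let $M$ be a $0/1$ matrix such that, for every nonempty set $J$ of columns, fewer than $|J|$ rows have more than $s$ ones in $J$. Then for every $y\in[-1,1]^n$ there is a coloring $x$ with $\|M(x-y)\|_\infty\le2s$.
\end{lemma}
\begin{proof}
The rows with more than $s$ alive entries are fewer than the alive coordinates. So we can move the alive coordinates, preserving the values of these rows, until one more coordinate reaches $\pm1$. Repeat. A row changes only after it has at most $s$ alive entries.
\end{proof}

\begin{lemma}[Lovett and Meka \cite{LM15}]\label{lem:lm}
Let $v_1,\ldots,v_m\in\mathbb R^\ell$ and $y\in[-1,1]^\ell$, and let $c_1,\ldots,c_m\ge0$ satisfy $\sum_ie^{-c_i^2/16}\le\ell/16$. Then some $y'\in[-1,1]^\ell$ has at most $\ell/2$ alive coordinates and satisfies $|\ip{v_i}{y'-y}|\le c_i\|v_i\|_2$ for all $i$.
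\end{lemma}

\section*{Related Work}
Potukuchi \cite{Pot20} proved the $O(\sqrt t)$ bound in our model for all $t$ when $n\le m$. More is known when the entries of the matrix are independent. For Bernoulli entries, Hoberg and Rothvoss \cite{HR19} obtained discrepancy at most $1$ for $n=\Omega(m^2\log m)$ under a density assumption. Altschuler and Niles-Weed \cite{ANW22} obtained it for $n\ge Cm\log m$ at every density. For Poisson entries and $m=o(n)$, they also proved the analogue $O(1+\sqrt d\,2^{-r})$ of our upper bound. Their argument uses independent rows, and \cite{MMPP} remarks that it does not appear to extend to the present model. For standard Gaussian entries and $m=o(n)$, Turner, Meka and Rigollet \cite{TMR20} found the asymptotic value $\sqrt{\pi n/2}\,2^{-n/m}$. Theorem \ref{thm:sharp} shows that the same formula, rescaled by the standard deviation of an entry, holds here up to an additive constant.

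Adding constraints one at a time while controlling the overlap of two solutions is a method from the study of the binary perceptron. See Talagrand \cite{Tal99}, Perkins and Xu \cite{PX21}, and Altschuler \cite{Alt22}. Those papers treat independent dense rows. The new points here are the skipping rule, the estimate for a sparse row in Lemma \ref{lem:row}, and the treatment of the last rows, which are strongly constrained by the earlier ones. The closure argument in Section \ref{sec:repair} is modeled on one from random graph coloring \cite{Luc91}. Exposing rows to prove a lower bound, as in Section \ref{sec:lower}, is taken from \cite{MMPP}.

\section{Exposing the rows}\label{sec:expose}
This section proves Theorem \ref{thm:most}. Since $n\ge d\ge r\ge r_0$, we may assume that $n$, $d$ and $r$ are all large in terms of $\eps$. We do so from Section \ref{sec:onerow} to the end of this section. Constants $c,C$ and those in $O(\cdot)$ do not depend on $\eps$ or $r_0$.

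\subsection{The unexposed rows}
We reveal the rows in the order $m,m-1,\ldots,1$. At \emph{time $k$}, the rows $1,\ldots,k$ are still hidden, and $\F_k$ is the information in the other rows. Let $B_j(k)$ be the number of hidden ones in column $j$. Given $\F_k$, the columns are independent and the hidden ones of each are uniformly placed. So row $k$ has independent Bernoulli entries with means $p_j=B_j(k)/k$.

For a coloring $x$, the conditional mean of $(Ax)_k$ is $\beta_k(x)=\frac1k\sum_jB_j(k)x_j$. It satisfies
\begin{equation}\label{eq:beta}
\beta_{k-1}(x)=\beta_k(x)-\frac{(Ax)_k-\beta_k(x)}{k-1},\qquad\beta_1(x)=(Ax)_1.
\end{equation}
To describe the covariances, define for $k\ge2$ and $z\in\{-1,1\}^n$
\[w_j(k)=\frac{B_j(k)(k-B_j(k))}{k(k-1)},\qquad Q_k(z)=\sum_jw_j(k)z_j.\]
Write $xy$ for the coordinatewise product. Given $\F_k$, the variance of $(Ax)_k$ and its correlation with $(Ay)_k$ are
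\[\sigma_k^2=(1-1/k)\,Q_k(\one),\qquad\rho_k(x,y)=Q_k(xy)/Q_k(\one).\]
At time $m$ we have $\sigma_m^2=d(1-t/m)$, $Q_m(\one)\in[d/2,d]$ and $\rho_m(x,y)=\ip xy/n$. The next lemma shows that $Q_k$ changes slowly. It holds for all values of the parameters.

\begin{lemma}\label{lem:Q}
Let $2\le k\le k'\le m$, $z\in\{-1,1\}^n$ and $0<\alpha\le1$. If $\sum_jB_j(k')\le2k'd$, which always holds for $k'=m$, then
\[\Pr\bigl[\,|Q_k(z)-Q_{k'}(z)|\ge\alpha d\mid\F_{k'}\bigr]\le2\exp(-\alpha^2kd/64).\]
\end{lemma}
\begin{proof}
Since $w_j(k)=\Pr[A_{1j}=1,\,A_{2j}=0\mid\F_k]$, we have $\E[w_j(k)\mid\F_{k'}]=w_j(k')$. Condition on $\F_{k'}$. The variables $B_j(k)$ are then independent and hypergeometric, with total mean at most $2kd$. Also, $(k-1)w_j(k)$ is a $1$-Lipschitz function of $B=B_j(k)$. Let $B'$ be an independent copy of $B$. By Jensen's inequality and symmetry, for $|s|\le1$,
\[\E\,e^{s(k-1)z_j(w_j(k)-w_j(k'))}\le\E\cosh(s(B-B'))=\E e^{sB}\,\E e^{-sB}\le e^{2s^2\E B}.\]
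Multiplying over $j$ bounds each tail by $\exp(-s(k-1)\alpha d+4s^2kd)$ for $0<s\le1$. Take $s=\alpha/16$ and use $k-1\ge k/2$.
\end{proof}

\subsection{Adding one row}\label{sec:onerow}
Let $a\in\{0,1\}^n$ have independent entries with means $p_j$, and suppose that $\sigma^2=\sum_jp_j(1-p_j)$ lies in $[d/5,2d]$. Let $P_x$ be the law of $\ip ax$, let $\beta(x)$ be its mean, and let $\rho(x,y)$ be the correlation of $\ip ax$ and $\ip ay$.

Fix an integer $1\le H\le\sigma/10$. For each $x$, fix a center $c(x)$ with $|c(x)-\beta(x)|\le H+1$. Let $q_x$ be the law of the integer nearest to a uniform point of $[c(x)-H,c(x)+H]$. This law has mean exactly $c(x)$, is supported within $H+1/2$ of $c(x)$, and has atoms at most $1/(2H)$. It also treats the two parities equally. Indeed, cut the interval into pieces of length $2$ and pair the points at distance $1$ in each piece. This shows that for every function $g$,
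\begin{equation}\label{eq:parity}
\Bigl|\sum_v(-1)^vq_x(v)g(v)\Bigr|\le\max|g(v+1)-g(v)|,
\end{equation}
where the maximum is over consecutive points of the support.

We will reweight the coloring $x$ by the factor
\[f_x=\frac{q_x(\ip ax)}{P_x(\ip ax)}.\]
On the support of $q_x$ we have $|v-\beta(x)|\le2H+3/2\le\sigma$, so \eqref{eq:llt} gives $P_x(v)=(1+O(1/\sigma))\gamma_\sigma(v-\beta(x))$. Therefore
\begin{equation}\label{eq:sup}
\E f_x=1,\qquad0\le f_x\le\bigl(1+O(1/\sigma+H^2/\sigma^2)\bigr)\sqrt{\frac\pi2}\,\frac\sigma H.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\rho=\rho(x,y)$. If $|\rho|<1$, then $\E f_xf_y\le C(1-\rho^2)^{-1/2}$. If $|\rho|\le3/4$, $c(x)=\beta(x)$ and $c(y)=\beta(y)$, then $\E f_xf_y\le1+C(\rho^2+1/\sigma)$.
\end{lemma}
\begin{proof}
The variables $U^\pm=\ip a{x\pm y}/2$ involve disjoint sets of entries of $a$. They are independent signed Bernoulli sums, with variances $\sigma^2(1\pm\rho)/2$. We have
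\[\E f_xf_y=\sum_{v,v'}q_x(v)q_y(v')\,\frac{\Pr[U^+=\frac{v+v'}2]\,\Pr[U^-=\frac{v-v'}2]}{P_x(v)P_y(v')}.\]
The numerator is at most $C\sigma^{-2}(1-\rho^2)^{-1/2}$ and the denominator is at least $c\sigma^{-2}$. This proves the first claim.

For the second, put $s=(v-\beta(x))/\sigma$ and $s'=(v'-\beta(y))/\sigma$, which lie in $[-1,1]$. The fraction vanishes unless $v+v'$ is even. By \eqref{eq:llt}, it equals
\[\bigl(1+(-1)^{v+v'}\bigr)\frac{1+O(1/\sigma)}{\sqrt{1-\rho^2}}\exp\Bigl(\frac{2\rho ss'-\rho^2(s^2+s'^2)}{2(1-\rho^2)}\Bigr)
=\bigl(1+(-1)^{v+v'}\bigr)(1+\rho ss')+O(\rho^2+1/\sigma).\]
Now average over $q_x$ and $q_y$. The term $\rho ss'$ has mean zero by the choice of centers. The terms containing $(-1)^{v+v'}$ contribute $O(1/\sigma^2)$ by \eqref{eq:parity}.
\end{proof}

A second moment bound is too weak to make skipped rows rare enough for Theorem \ref{thm:repair}. The next lemma gives the stronger estimate that we need.

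\begin{lemma}\label{lem:row}
Let $\mu$ be a distribution on colorings with $(\mu\otimes\mu)\{|\rho|>d^{-1/30}\}\le d^{-32}$, and let $M=\sum_x\mu(x)f_x$. Then $\Pr[M<1/2]\le d^{-30}$.
\end{lemma}
\begin{proof}
Write $\E_x$ and $\E_{x,y}$ for averages over $\mu$ and $\mu\otimes\mu$. Define
\[g_x(\theta)=\sum_v\frac{q_x(v)}{P_x(v)}e^{-i\theta v},\qquad F(\theta)=\E_x\,g_x(\theta)e^{i\theta\ip ax}.\]
Then $|g_x(\theta)|\le C\sigma$, and by Fourier inversion
\[M-1=\frac1{2\pi}\int_{\mathbb R/2\pi\mathbb Z}\bigl(F(\theta)-\E F(\theta)\bigr)\,d\theta.\]
Let $\theta_0=(\log d)/\sigma$ and split the circle into three parts. It suffices to show that each part contributes at most $1/8$ in absolute value, except with probability $O(d^{-31})$.

\emph{Within $\theta_0$ of $\pi$.} Let $h(v)=1/\gamma_\sigma(v-\beta(x))$. On the support of $q_x$ we have $1/P_x=h+O(1)$, $h=O(\sigma)$, and $h$ is $O(1)$-Lipschitz. So \eqref{eq:parity} gives $|g_x(\pi+\theta)|=O(1+\sigma|\theta|)$. This part always contributes $O(\log^2d/\sigma)$.

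\emph{At distance more than $\theta_0$ from $0$ and $\pi$.} When $|\rho|\le1/2$, the variable $U^-=\ip a{x-y}/2$ has variance at least $\sigma^2/4$. By \eqref{eq:llt},
\[\E|F(\theta)|^2\le C\sigma^2\,\E_{x,y}\bigl|\E e^{2i\theta U^-}\bigr|\le C\sigma^2\bigl(d^{-32}+e^{-c\log^2d}\bigr)=O(d^{-31}).\]
Minkowski's and Chebyshev's inequalities give the claim for this part.

\emph{Within $\theta_0$ of $0$.} We apply \eqref{eq:ES} to $F(\theta)$. Put $G(x)=g_x(\theta)e^{i\theta\ip ax}$. Flipping $a_j$ changes $F(\theta)$ by
\[\E_x\,G(x)(e^{\pm i\theta x_j}-1)=\pm i\theta\,\E_x\,G(x)x_j+O(\sigma\theta^2),\]
where the sign depends only on $a_j$. Resampling flips $a_j$ with probability $\tau_j=p_j+a_j(1-2p_j)$. Expanding $|\E_xG(x)x_j|^2$ as an average over pairs, we get
\[V\le C\sigma^2\theta^2\,\E_{x,y}\Bigl|\sum_j\tau_jx_jy_j\Bigr|+C\sigma^2\theta^4\sum_j\tau_j.\]
For fixed $x,y$, the sum $\sum_j\tau_jx_jy_j$ has independent terms, mean $2\sigma^2\rho(x,y)$ and variance at most $\sigma^2$. Its $q$-norm is thus at most $2\sigma^2|\rho(x,y)|+O_q(\sigma)$. Likewise $\|\sum_j\tau_j\|_q=O_q(\sigma^2)$. Since $\E_{x,y}|\rho|\le2d^{-1/30}$, we obtain $\|V\|_q=O_q(\sigma^2d^{-1/30}\log^2d)$, and so
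\[\|F(\theta)-\E F(\theta)\|_{2q}=O_q(\sigma d^{-1/60}\log d).\]
Integrating over $|\theta|\le\theta_0$, this part has $2q$-norm $O_q(d^{-1/60}\log^2d)$. Markov's inequality with $2q=2000$ finishes the proof.
\end{proof}

\subsection{The process}
Set
\[\delta=d^{-1/20},\qquad K=\lceil(1+\eps)\kappa\rceil,\qquad k_0=\max\{2,\lceil m/d^5\rceil\},\qquad k_1=\min\{m,\lfloor\delta^3n\rfloor\}.\]
Then $k_0\le k_1$, and $K/\sqrt d$ is as small as we wish when $r_0$ is large. We will often use that $\delta^4n\ge n^{4/5}$, so that polynomial factors in $n$ are negligible next to $\exp(c\delta^4n)$.

We construct an $\F_k$-measurable distribution $\mu_k$ on colorings. The initial distribution $\mu_m$ is uniform on $\Omega=\{x:|\sum_jx_j|\le1\}$. Note that $|\Omega|\ge2^n/(n+1)$, and that $|\beta_m|\le1/2$ on $\Omega$.

For $k=m,\ldots,k_0$, we reveal row $k$ and form the factors $f_x$ of Section \ref{sec:onerow}, using the conditional law of that row. Let $M_k=\sum_x\mu_k(x)f_x$. If $M_k\ge1/2$, the row is \emph{accepted} and we set $\mu_{k-1}(x)=\mu_k(x)f_x/M_k$. Otherwise the row is \emph{skipped} and $\mu_{k-1}=\mu_k$. The choice of $H$ and $c(x)$ depends on the phase.

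\begin{enumerate}
\item \emph{Phase 1: $k>k_1$.} We take $H=K$ and $c(x)=\beta_k(x)$. This phase may be empty. For $k\ge k_1$ let
\[N_k(x)=\sum_{i>k,\ i\text{ accepted}}\frac{(Ax)_i-\beta_i(x)}{i-1}.\]
Say that $x$ \emph{drifts} if $|N_k(x)|>\eps K$ for some $k\ge k_1$. At time $k_1$ we \emph{prune}: we replace $\mu_{k_1}$ by its conditioning on the colorings that do not drift.

\item \emph{Phase 2: $k_0\le k\le k_1$.} We take $H=1$. The center is $c(x)=\beta_k(x)+2$ if $\beta_k(x)\ge0$, and $c(x)=\beta_k(x)-2$ otherwise. If $f_x>0$, then $(Ax)_k-\beta_k(x)$ has the sign of $c(x)$ and absolute value at most $7/2$. So by \eqref{eq:beta},
\begin{equation}\label{eq:restore}
|\beta_{k-1}(x)|\le\max\{|\beta_k(x)|,7/2\}.
\end{equation}
\end{enumerate}

Phase 1 determines the size of the discrepancy. Phase 2 uses narrower windows, which we can afford because it has few rows compared with $n$. In return it keeps $\beta_k$ under control up to the last row.

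The process \emph{aborts} if pruning would remove more than half of the mass. It also aborts at time $k$, before row $k$ is revealed, if one of the following conditions fails.
\begin{itemize}
\item[(C1)] $\sum_jB_j(k)\le2kd$ and $|Q_k(\one)-Q_m(\one)|\le d/10$.
\item[(C2)] If $k\ge k_1$, then $|Q_k(z)-Q_m(z)|\le\delta^3d/10$ for all $z\in\{-1,1\}^n$.
\item[(C3)] $(\mu_k\otimes\mu_k)\{|\rho_k|>\eta\}\le d^{-32}$, where $\eta=2\delta^2$ in Phase 1 and $\eta=d^{-1/30}$ in Phase 2.
\end{itemize}
After an abort, no row counts as accepted or skipped, and the distribution stays fixed.

Condition (C1) gives $Q_k(\one)\ge0.4d$ and $\sigma_k^2\in[d/5,2d]$, so the results of Section \ref{sec:onerow} apply. By (C3) and Lemma \ref{lem:row},
\begin{equation}\label{eq:skip}
\Pr[\text{row $k$ is skipped}\mid\F_k]\le d^{-30}.
\end{equation}
If Phase 1 is nonempty then $k_1\ge\delta^3n/2$. Hence (C2) gives, throughout Phase 1,
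\begin{equation}\label{eq:close}
|\rho_k(x,y)-\ip xy/n|\le\delta^3\ \text{ for all }x,y,\qquad\sigma_k=(1+O(\delta^3))\sigma_m.
\end{equation}

\subsection{Analysis}
We first show that the process is unlikely to abort. The first two conditions concern only the matrix.

\begin{lemma}\label{lem:matrix}
With probability $1-O(1/m)$, conditions (C1) and (C2) hold for all $k_0\le k\le m$.
\end{lemma}
\begin{proof}
By \eqref{eq:chernoff} and Lemma \ref{lem:Q} with $k'=m$, condition (C1) fails at time $k$ with probability at most $3e^{-ckd}$. The sum over $k\ge k_0$ is $O(1/m)$, because $m\le k_0d^5$. Condition (C2) is trivial for $k=m$. For $k_1\le k<m$ we have $k\ge\delta^3n/2$, and each $z$ violates it with probability at most $2\exp(-c\delta^9dn)\le4^{-n}$. Take a union bound over $z$ and $k$.
\end{proof}

To analyze Phase 1, let $Z_k$ be the product of the $M_i$ over accepted rows $i>k$, and let $\nu_k=Z_k\mu_k$. Here $k_1\le k\le m$, and at $k=k_1$ we use the distribution before pruning. Thus an accepted row multiplies $\nu_k(x)$ by $f_x$, and any other row leaves it unchanged. Put
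\[W_k(s)=\sum_{x,y:\ |\ip xy|>sn}\nu_k(x)\nu_k(y).\]

\begin{lemma}\label{lem:phase1}
With probability $1-O(1/m)$, the following hold for all $k_1\le k\le m$.
\begin{itemize}
\item[(a)] $Z_k\ge\exp(-\delta^4n/100)$.
\item[(b)] $W_k(s)\le\exp(-s^2n/10)$ for $s=\delta^2$ and for $s=\delta$.
\item[(c)] The drifting colorings have total $\nu_{k_1}$-weight at most $\exp(-\delta^4n)$.
\end{itemize}
\end{lemma}
\begin{proof}
The one-step estimates below are conditional on $\F_k$, at a time $k>k_1$ when the process has not aborted. After an abort all one-step factors equal $1$, so the resulting bounds on expectations hold without any conditioning.

(a) We have $\E M_k=1$. By (C3), Lemma \ref{lem:pair} and \eqref{eq:sup},
\[\mathrm{Var}(M_k)\le C(\delta^4+1/\sigma_k+\sigma_kd^{-32})\le C\delta^4.\]
The ratio $Z_k/Z_{k-1}$ is $1/M_k$ if $M_k\ge1/2$ and is $1$ otherwise. In both cases it is at most $2-M_k+2(M_k-1)^2$, so its conditional mean is at most $1+C\delta^4$. Hence $\E[1/Z_k]\le\exp(C\delta^4m)\le\exp(\delta^4n/200)$, as $r$ is large. Apply Markov's inequality and a union bound over $k$.

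(b) Fix $x,y$ and put $u=\ip xy/n$. One step multiplies $\nu_k(x)\nu_k(y)$ by a factor whose conditional mean is at most $\E f_xf_y+d^{-30}$, by \eqref{eq:skip}. This mean is at most $\Lambda(u)$, the smallest applicable bound among
\begin{align}
&\exp(C(u^2+\delta^6))&&\text{if }|u|\le1/2,\label{eq:L1}\\
&C(1-|u|)^{-1/2}&&\text{if }1-|u|\ge2\delta^3,\label{eq:L2}\\
&\min\{d,\ e^{-\eps/2}2^r\}&&\text{for all }u.\label{eq:L3}
\end{align}
The first two come from Lemma \ref{lem:pair} and \eqref{eq:close}. The third comes from $\E f_xf_y\le\max f_x$, together with \eqref{eq:sup}, \eqref{eq:close} and $K\ge(1+\eps)\sqrt{\pi/2}\,\sigma_m2^{-r}$. All three bounds are at least $1$. It follows that
\[\E W_k(s)\le(n+1)^2\,\E_u\bigl[\Lambda(u)^m\,\one_{|u|>s}\bigr],\]
where $u$ is now the average of $n$ independent uniform signs. We split the last expectation into three parts.

If $s<|u|\le1/2$, then \eqref{eq:L1} gives $\Lambda(u)^m\le e^{nu^2/4}$. Each value of $u$ has probability at most $e^{-nu^2/2}$. So this part is at most $(n+1)e^{-ns^2/4}$.

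Next, let $|u|>1/2$, and suppose that $r\ge20\log d$ or $1-|u|\ge r^{-2}$. Then $\Lambda(u)\le e^{r/20}$. This follows from \eqref{eq:L3} if $r\ge20\log d$, and otherwise from \eqref{eq:L2}, since then $r^{-2}\ge2\delta^3$. So this part is at most $2e^{n/20-n/8}\le2e^{-\delta n}$.

Finally, let $r<20\log d$ and $1-|u|<r^{-2}$. Then all but at most $n/(2r^2)$ of the signs agree. By \eqref{eq:L3}, this part is at most
\[2\cdot2^{-n}(2er^2)^{n/(2r^2)}\cdot2^ne^{-\eps m/2}\le2e^{-\eps m/4}\le2e^{-\delta n}.\]
Altogether $\E W_k(s)\le e^{-ns^2/5}$, and Markov's inequality gives (b).

(c) We may assume that Phase 1 is nonempty. Under the law reweighted by $f_x$, the value $(Ax)_i$ has distribution $q_x$. So $(Ax)_i-\beta_i(x)$ has mean zero and absolute value at most $2K$. By Hoeffding's lemma and \eqref{eq:skip}, for all real $\lambda$ and all $k\ge k_1$,
\[\E\sum_x\nu_{k_1}(x)e^{\lambda N_k(x)}\le\prod_{i=k_1+1}^m\bigl(e^{2\lambda^2K^2/(i-1)^2}+d^{-30}\bigr)\le\exp\bigl(4\lambda^2K^2/k_1+md^{-30}\bigr).\]
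Take $\lambda=\pm\eps k_1/(8K)$ and sum over $k$. The expected weight of the drifting colorings is then at most $2m\exp(-\eps^2k_1/16+md^{-30})$. Since $k_1\ge\delta^3n/2$, this is at most $\exp(-2\delta^4n)$. Apply Markov's inequality.
\end{proof}

In Phase 2 we use only the crude bound $\mu_{k-1}\le2(\max f_x)\mu_k\le d\mu_k$. It suffices because a change in $Q_k$ has probability exponentially small in nearly $kd$, while only about $k$ rows remain to amplify it.

\begin{lemma}\label{lem:abort}
The process aborts with probability $O(1/m)$.
\end{lemma}
\begin{proof}
For $k_0\le k<k_1$, let $k^+=\min\{k_1,\lceil\sqrt d\rceil k\}$ and
\[\mathcal B_k=\{(x,y):|Q_k(xy)-Q_{k^+}(xy)|\ge\delta d\}.\]
Suppose that the process has not aborted up to and including time $k^+$. The measure $\mu_{k^+}$ is $\F_{k^+}$-measurable. So by Lemma \ref{lem:Q}, the $\mu_{k^+}\otimes\mu_{k^+}$-mass of $\mathcal B_k$ has conditional mean at most $2\exp(-kd^{0.9}/64)$. By Markov's inequality,
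\begin{equation}\label{eq:Bk}
(\mu_{k^+}\otimes\mu_{k^+})(\mathcal B_k)\le\exp(-kd^{0.8})
\end{equation}
except with probability $2\exp(-kd^{0.8})$. These probabilities sum to $O(1/m)$ over $k\ge k_0$. Assume that none of these exceptions occurs, and that the conclusions of Lemmas \ref{lem:matrix} and \ref{lem:phase1} hold. We show by downward induction on $k$ that the process does not abort at time $k$.

For $k\ge k_1$ and before pruning, parts (a) and (b) of Lemma \ref{lem:phase1} give
\begin{equation}\label{eq:spread}
(\mu_k\otimes\mu_k)\{|\ip xy|>sn\}\le\exp(-s^2n/20)\qquad\text{for }s\in\{\delta^2,\delta\}.
\end{equation}
With $s=\delta^2$ and \eqref{eq:close}, this gives (C3) in Phase 1. By parts (a) and (c), pruning removes less than half of the mass.

Now let $k\le k_1$. Since $k\ge m/d^5$, the chain $k,k^+,k^{++},\ldots$ reaches $k_1$ in at most $10$ steps. Let $i<k_1$ be a member of the chain. By \eqref{eq:Bk} and the crude bound,
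\[(\mu_k\otimes\mu_k)(\mathcal B_i)\le d^{2i^+}\exp(-id^{0.8})\le\exp(4i\sqrt d\log d-id^{0.8})\le d^{-40}.\]
Similarly, by \eqref{eq:spread} and $k_1\le\delta^3n$,
\[(\mu_k\otimes\mu_k)\{|\ip xy|>\delta n\}\le4d^{2k_1}\exp(-\delta^2n/20)\le d^{-40}.\]
Consider a pair outside these at most $11$ sets. By (C2) it has $|Q_{k_1}(xy)|\le2\delta d$, and following the chain gives $|Q_k(xy)|\le12\delta d$. Thus $|\rho_k(x,y)|\le30\delta\le d^{-1/30}$, which proves (C3).
\end{proof}

\begin{lemma}\label{lem:skipped}
Let $T$ be the sum of $1+|S_k|$ over the skipped rows $k$. Then $T\le m/d^6$ with probability $1-O(1/m)$.
\end{lemma}
\begin{proof}
Let $\xi_k=1+|S_k|$ if row $k$ is skipped, and $\xi_k=0$ otherwise. Under (C1), $|S_k|$ is conditionally a sum of independent Bernoulli variables with mean at most $2d$. So \eqref{eq:skip} and the Cauchy-Schwarz inequality give
\[\E[\xi_k\mid\F_k]\le\E[\xi_k^2\mid\F_k]\le Cd^{-13}.\]
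Hence $T$ is at most $Cmd^{-13}$ plus a centered martingale of variance at most $Cmd^{-13}$. By Chebyshev's inequality, $\Pr[T>m/d^6]=O(1/(dm))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:most}]
Suppose that the process does not abort and that $T\le m/d^6$. Take any $x$ in the support of $\mu_{k_0-1}$, and let $\beta^*=\max_{k\ge k_0-1}|\beta_k(x)|$.

By \eqref{eq:beta}, a skipped row $k$ changes $\beta_k(x)$ by at most $(1+|S_k|)(1+\beta^*)/(k-1)$. Since $k-1\ge m/(2d^5)$, these changes total at most $2(1+\beta^*)/d$. The accepted rows of Phase 1 have a cumulative effect of at most $\eps K$ at every time, because $x$ does not drift. The accepted rows of Phase 2 obey \eqref{eq:restore}. Therefore
\[\beta^*\le\max\{\tfrac12+\eps K,\tfrac72\}+2(1+\beta^*)/d.\]
As $K\le\sqrt d$, this gives $\beta^*\le\eps K+4$. So every accepted row satisfies
\[|(Ax)_k|\le\beta^*+\max\{K+\tfrac12,\tfrac72\}\le(1+\eps)K+\tfrac{13}2\le(1+\eps)^2\kappa+8.\]
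At most $m/d^6$ rows are skipped. If $k_0=2$, the only unprocessed row has $|(Ax)_1|=|\beta_1(x)|\le\beta^*$. If $k_0>2$, fewer than $m/d^5$ rows are unprocessed.
\end{proof}

\section{Repairing the remaining rows}\label{sec:repair}
We now prove Theorem \ref{thm:repair}. For a set $U$ of rows, let $n_j(U)$ be the number of ones of column $j$ in $U$, and define
\[N(U)=\{j:n_j(U)\ge1\},\qquad\mathrm{ex}(U)=\sum_{j\in N(U)}(n_j(U)-1).\]

\begin{lemma}\label{lem:excess}
With probability $1-O(1/m)$, every $U$ with $1\le|U|\le m/d^4$ has $\mathrm{ex}(U)<6|U|$.
\end{lemma}
\begin{proof}
Fix $U$ of size $u$, and put $\lambda=tu/m$ and $z=m/(dtu)$. Since $t\le d$, we have $z\ge(m/u)^{1/2}\ge1$. Also $z\lambda\le1$ and $\Pr[n_j(U)\ge i]\le\lambda^i/i!$. By independence of the columns,
\[\E z^{\mathrm{ex}(U)}\le\Bigl(1+\sum_{i\ge2}z^{i-1}\lambda^i/i!\Bigr)^n\le\exp(nz\lambda^2)=e^u.\]
So $\Pr[\mathrm{ex}(U)\ge6u]\le e^u(u/m)^{3u}$. There are at most $(em/u)^u$ choices of $U$, and the sum of $(eu/m)^{2u}$ over $1\le u\le m/d^4$ is $O(1/m)$.
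\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repair}]
Assume the conclusion of Lemma \ref{lem:excess}. Let $U_0$ be the set of rows with discrepancy more than $b$, which we may take to be nonempty. Start from $U=U_0$. As long as some row outside $U$ has at least $12$ ones in $N(U)$, add it to $U$. Each addition raises $\mathrm{ex}(U)$ by at least $12$. After $|U_0|$ additions we would have $|U|\le m/d^4$ and $\mathrm{ex}(U)\ge6|U|$, which is impossible. So the procedure stops with $|U|\le m/d^4$.

We recolor the columns in $N(U)$. Let $J\subseteq N(U)$ be nonempty, and let $U'$ consist of the rows of $U$ with at least $7$ ones in $J$. If $U'$ is nonempty, then
\[7|U'|\le\sum_{j\in J}n_j(U')\le|J|+\mathrm{ex}(U')<|J|+6|U'|.\]
Thus $|U'|<|J|$ in all cases. Apply Lemma \ref{lem:bf} to the submatrix $U\times N(U)$, with $s=6$ and $y=0$. The rows of $U$ have all their ones in $N(U)$, so they now have discrepancy at most $12$. Every other row has at most $11$ ones in $N(U)$, so its value changes by at most $22$.
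\end{proof}

\section{Partial coloring with few columns}\label{sec:few}
This section proves Theorem \ref{thm:few}, and its constants may depend on $r_0$. We note first that $\Psi\ge1/2$. This is clear if $d\ge L$. Otherwise $n\le m$ and $d\ge n/m=e^{1-L}$, so $\log(e+L/d)\le2L$.

\begin{lemma}\label{lem:heavy}
Let $s(\ell)=C_0(d\ell/n+\Psi)$ for a large constant $C_0$. With probability $1-O(1/m)$, for every $\ell\ge1$ and every set $J$ of $\ell$ columns, fewer than $\ell/32$ rows have more than $s(\ell)$ ones in $J$.
\end{lemma}
\begin{proof}
Put $s=s(\ell)$, $u=n/\ell$, $\lambda=d/u$, $h=\lceil\ell/32\rceil$ and $Y=\log(32er_0m/\ell)$. Note that $Y=O(L+\log u)$. There are at most $e^{33hY}$ ways to choose $\ell$ columns and $h$ rows. By \eqref{eq:chernoff}, each such submatrix has $hs$ or more ones with probability at most $(e\lambda/s)^{hs}$. We claim that
\begin{equation}\label{eq:heavy}
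s\log\frac s{e\lambda}\ge35Y.
\end{equation}
Given this, the failure probability is at most $\sum_\ell e^{-2hY}\le32\sum_{h\le m}(h/em)^{2h}=O(1/m)$. To prove \eqref{eq:heavy}, it is enough to bound its left side below by $cC_0(L+\log u)$.

Suppose that $d\ge L$. Then $s\ge C_0\max\{L,\sqrt d\}$ and $\log(s/e\lambda)\ge1$. This suffices if $u\le d^2$, as then $\log u\le4\sqrt d$. If $u>d^2$, then $\lambda\le u^{-1/2}$, so $\log(s/e\lambda)\ge1+\frac12\log u$, which again suffices.

Suppose that $d<L$. Then $s/(e\lambda)\ge(C_0/e)\,u\sqrt{L/d}$, so $\log(s/e\lambda)\ge\log u+\frac12\log(e+L/d)$. Multiply by $s\ge C_0\Psi$, and use $\Psi\ge1/2$ and $\Psi\log(e+L/d)\ge L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Assume the conclusion of Lemma \ref{lem:heavy}. We start from the fractional coloring $0$, and write $\ell$ for the current number of alive columns.

While $d\ell/n>\Psi$, apply Lemma \ref{lem:lm} to the alive columns. Take $c_i=0$ for rows with more than $s(\ell)$ alive entries, and $c_i=4\sqrt Y$ for the others, with $Y$ as above. The hypothesis holds because $\ell/32+me^{-Y}\le\ell/16$. With $u=n/\ell$, each row changes by at most
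\[4\sqrt{Ys(\ell)}=O\bigl(\sqrt{d(L+\log u)/u}\bigr).\]
The function $(L+\log u)/u$ is decreasing for $u\ge1$, and $u$ at least doubles in each round. So the total change is $O(\sum_{i\ge0}\sqrt{d(L+i)2^{-i}})=O(\sqrt{dL})$.

Once $d\ell/n\le\Psi$, the alive columns satisfy the hypothesis of Lemma \ref{lem:bf} with $s=2C_0\Psi$. Rounding them costs a further $O(\Psi)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
Discrepancy zero requires every row sum to be even. Given the other columns, at most one value of the last column achieves this. Since $\binom mt\ge m$,
\begin{equation}\label{eq:one}
\Pr[\disc(A)\ge1]\ge1-1/m.
\end{equation}

\subsection{Wide and nearly square matrices}
Let $2\le h\le m$, $b\ge0$ and $s>0$. Fix a coloring and expose the rows $m,\ldots,h$. Whenever $\sigma_k\ge s$, we can bound the conditional probability that $|(Ax)_k|\le b$ by \eqref{eq:llt}. A union bound over colorings gives
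\begin{equation}\label{eq:first}
\Pr[\disc(A)\le b]\le\Pr\Bigl[\min_{k\ge h}\sigma_k<s\Bigr]+2^n\Bigl((2b+1)\Bigl(\frac1{\sqrt{2\pi}\,s}+\frac C{s^2}\Bigr)\Bigr)^{m-h+1}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Let $b=(1-\eps)\kappa-1/2$. We may assume that $b\ge0$. Then $\kappa\ge1/2$, so $4^r\le\pi mr$ and hence $m\ge2^r$. Take $h=\lceil m/r^2\rceil$ and $s=(1-\eps/10)\sigma_m$. Note that $h$ is large and $h\ge m/\log_2^2m$. So Lemma \ref{lem:Q}, with $k'=m$, $z=\one$ and $\alpha=\eps/40$, bounds the first term of \eqref{eq:first} by $O_\eps(1/m)$. By the definition of $\kappa$, the base of the power in \eqref{eq:first} is at most $e^{-\eps/2}2^{-r}$. The second term is therefore at most
\[2^{rm}\bigl(e^{-\eps/2}2^{-r}\bigr)^{m(1-1/r^2)}\le e^{-\eps m/4}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:square}
For every $r_0$ there is $c>0$ such that if $n\le r_0m$, then $\disc(A)\ge c\sqrt d$ with probability $1-O(1/m)$.
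\end{lemma}
\begin{proof}
By \eqref{eq:one} we may assume that $b=c\sqrt d\ge1$. For small $c$ this forces $d$ and $m$ to be large. Use \eqref{eq:first} with $h=\lceil m/2\rceil$ and $s^2=d/5$. The first term is $O(1/m)$ by Lemma \ref{lem:Q}. The second is at most $2^{r_0m}(Cc)^{m/2}\le2^{-m}$.
\end{proof}

\subsection{Tall matrices}
\begin{lemma}\label{lem:tall}
There are constants $L_0$ and $c>0$ such that if $L\ge L_0$, then $\disc(A)\ge c\min\{n,\Psi\}$ with probability $1-O(1/m)$.
\end{lemma}
\begin{proof}
Let $b=c\min\{n,\Psi\}$. By \eqref{eq:one} we may assume that $b\ge1$. Fix a coloring $x$, and by symmetry suppose that $\sum_jx_j\ge0$. Let $X=(Ax)_1$, which is a signed sum of $n$ independent Bernoulli variables of mean $p=t/m\le1/2$. We claim that
\begin{equation}\label{eq:tail}
\Pr[X>b]\ge e^{-L/2}.
\end{equation}

Suppose first that $d\le L/10$. Put $y=L/d$ and $s=\lfloor b\rfloor+1\le2b\le n/2$. Consider the event that the row has exactly $s$ ones, all in columns colored $+1$. It has probability at least
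\[(n/2s)^sp^s(1-p)^n\ge(d/2s)^se^{-2d}.\]
Since $\log(e+y)\le2\sqrt y$, we have $s\le6cL/\log(e+y)$. For $c\le1/24$ this gives $2s/d\le e+y$, and so $s\log(2s/d)\le L/4$. As $2d\le L/5$, we get \eqref{eq:tail}.

Now suppose that $d>L/10$, so that $\Psi\le5\sqrt{dL}$. Split the columns into $g=\lfloor L/L_0\rfloor$ nearly equal groups. The part of $X$ coming from each group has variance at least $d/(4g)\ge L_0/40$. For large $L_0$, the Berry-Esseen theorem shows that each part exceeds its mean by a standard deviation with probability at least $1/10$. Since $\E X\ge0$, with probability at least $10^{-g}\ge e^{-L/2}$ we have
\[X\ge\sqrt{dg}/2\ge\sqrt{dL/(8L_0)}>b,\]
provided $c$ is small. This proves \eqref{eq:tail}.

The entries of a column of $A$ are negatively associated \cite{JP83}. This property is preserved by negating a vector and by adding independent vectors, so the coordinates of $Ax$ are negatively associated too. Hence
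\[\Pr[\|Ax\|_\infty\le b]\le\prod_i\Pr[(Ax)_i\le b]\le\exp(-me^{-L/2}).\]
Finally, $n=me^{1-L}\le\frac12me^{-L/2}$ and $me^{-L/2}=\sqrt{mn/e}$. A union bound over the $2^n$ colorings gives failure probability at most $\exp(-\sqrt m/4)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $r_0$ be the constant of Theorem \ref{thm:sharp} for $\eps=1/2$. If $n\ge r_0m$, both bounds follow from that theorem and \eqref{eq:one}, since $\kappa=\Theta(\sqrt d\,2^{-r})$.

Let $n<r_0m$. The upper bound follows from Theorem \ref{thm:few} and $\disc(A)\le n$, because $\Psi=\Theta(\sqrt d)=\Theta(\Phi)$ when $m<n<r_0m$. If $L\ge L_0$, the lower bound is Lemma \ref{lem:tall}. Otherwise $\Phi=O(1+\sqrt d)$, and it follows from Lemma \ref{lem:square} and \eqref{eq:one}.

It remains to bound the expectation. We always have $\disc(A)\le2t-1<m$ \cite{BF81} and $\Phi\ge1/2$. So the failure event, of probability $O(1/m)$, contributes $O(\Phi)$ to the expectation, and $\E\,\disc(A)=O(\Phi)$. For large $m$, the bound $\disc(A)\ge c\,\Phi$ holds with probability at least $1/2$. For bounded $m$ we have $\Phi=O(1)$, and \eqref{eq:one} gives $\E\,\disc(A)\ge1/2$. \qed

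\end{document}
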